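\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate,hyperref}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\uh}{\underline{h}}
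\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Joint mixing along IP sets]{Joint mixing along IP sets for polynomial sequences of commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that polynomial sequences in a measure preserving $\Z^d$-action are jointly mixing along an idempotent ultrafilter as soon as their pairwise differences are mixing along it. This is the analogue for IP-limits of the polynomial joint ergodicity conjecture, whose Ces\`aro form was settled recently. More generally, any factor over which the pairwise differences are relatively mixing is characteristic. As an application, we determine the polynomial families that are jointly mixing in the IP$^*$ sense for all commuting mildly mixing transformations. They are the families with distinct degrees, in contrast with the weakly mixing case, where pairwise independence suffices.
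\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and goals}
Since Furstenberg's proof of Szemer\'edi's theorem and Bergelson's weakly mixing PET~\cite{Be87}, a guiding principle of ergodic Ramsey theory has been that asymptotic independence of pairs forces asymptotic independence of longer tuples, if convergence is understood in a suitable sense. Consider a measure preserving action $(T^v)_{v\in\Z^d}$ on a probability space $(X,\CX,\mu)$, polynomial maps $g_0,\ldots,g_\ell\colon\Z^L\to\Z^d$, and the correlations
\begin{equation}\label{E:corr}
\int T^{g_0(n)}f_0\cdot T^{g_1(n)}f_1\cdots T^{g_\ell(n)}f_\ell\,d\mu
\end{equation}
of bounded functions. If \eqref{E:corr} always tends to the product of the integrals, then each sequence $T^{g_i(n)-g_j(n)}$ with $i\neq j$ is mixing in the same sense. The question is whether anything more is needed.

For Ces\`aro averages this is now well understood. Berend and Bergelson~\cite{BB84} characterized joint ergodicity of linear iterates by conditions on the differences and on the product action. Donoso, Koutsogiannis, and Sun~\cite{DKS22} conjectured the same for polynomials. Frantzikinakis and Kuca~\cite{FrKu25} proved this for pairwise independent polynomial powers of commuting transformations, and Koutsogiannis, Kuca, and Sun~\cite{KKS26} proved it in full.

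The other basic mode of convergence in the subject is convergence along IP sets~\cite{Fu81,FuKa85}, or equivalently along idempotent ultrafilters. Here the criterion is known for linear iterates; see \cite[Theorem~7.12]{BMo16}. For polynomial iterates, the results we are aware of assume much more than mixing of the differences. They concern powers of one mildly mixing transformation~\cite{Be87,MQ09}, or primitive extensions~\cite{BMc00,ZK14}, in which every member of a whole group of polynomial sequences is either relatively mixing or relatively compact. Polynomial averages over a special class of IP sets are studied, for a single transformation, in~\cite{HoSh26}.

To see the difficulty, take commuting $T,S$ and the correlations
\begin{equation}\label{E:model}
\int f_0\cdot T^{n^3}f_1\cdot S^{n^3+n^2}f_2\,d\mu.
\end{equation}
Suppose that $T^{n^3}$, $S^{n^3+n^2}$, and $T^{-n^3}S^{n^3+n^2}$ are mixing along an idempotent ultrafilter. Does \eqref{E:model} converge along it to the product of the integrals? Repeated differencing leads to sequences such as $(ST^{-1})^{cn}$, which need not be mixing, and the classical argument stops there. One may also ask whether mild mixing of $T$ and $S$ is enough, just as weak mixing is enough for Ces\`aro averages~\cite{FrKu25}. We show that the first answer is yes and the second is no. Our results are the following.

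\begin{enumerate}
\item (Joint mixing criterion) In Theorem~\ref{T:joint} we show that pairwise mixing implies joint mixing, for every idempotent ultrafilter and all polynomial maps $\Z^L\to\Z^d$.

\item (Characteristic factors) In Theorem~\ref{T:relative} we prove the same relative to an arbitrary factor. This gives, in every system, a characteristic factor for \eqref{E:corr} built from the differences $g_i-g_j$ alone (Corollary~\ref{C:distal}).

\item (Mildly mixing transformations) In Theorem~\ref{T:mild} we show that $q_1,\ldots,q_\ell\in\Z[n]$ are jointly mixing in the IP$^*$ sense for all commuting mildly mixing transformations if and only if their degrees are distinct.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{S:results} has the precise statements and an outline of the method. Section~\ref{S:background} collects facts about rigid factors and relative mixing, and Section~\ref{S:PET} contains a PET argument modulo a group of rigid sequences. Theorem~\ref{T:relative} is reduced to a degree lowering property in Section~\ref{S:reduction}, and this property is proved in Section~\ref{S:lowering}. The applications are derived in Section~\ref{S:applications}.

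\subsection{Definitions and notation}
A \emph{system} $(X,\CX,\mu,T)$ is a measure preserving action of $\Z^d$ on a standard probability space. A \emph{factor} is an invariant sub-$\sigma$-algebra. We write $T^vf:=f\circ T^v$. All functions and Hilbert spaces are real; complex valued versions of our results follow by linearity. We let $[r]:=\{1,\ldots,r\}$ and write $\E_a$ for an average over a finite set.

Throughout, $p$ is an \emph{idempotent} ultrafilter on $\Z^L$. This means that
\[
\lim_n a(n)=\lim_m\lim_n a(m+n)
\]
for every map $a$ from $\Z^L$ to a compact Hausdorff space, where the limits are taken along $p$. \emph{All limits in variables ranging over $\Z^L$ are taken along $p$.} For $\uh=(h_1,\ldots,h_s)\in(\Z^L)^s$, the symbol $\lim_{\uh}$ stands for $\lim_{h_1}\cdots\lim_{h_s}$. A property holds for \emph{most} $n$ if it holds on a member of $p$. In Hilbert spaces, limits are weak unless a norm is displayed.

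A \emph{polynomial map} is a map $\Z^L\to\Z^d$ whose coordinates are polynomials with rational coefficients. We assume that \emph{all polynomials vanish at $0$}. This costs nothing, since constant terms can be absorbed in the functions.

\section{Main results}\label{S:results}

\subsection{The joint mixing criterion}
We say that a polynomial map $g$ is \emph{mixing along $p$} for a system if $\lim_n\int f\cdot T^{g(n)}f'\,d\mu=\int f\,d\mu\int f'\,d\mu$ for all $f,f'\in L^\infty(\mu)$.

\begin{theorem}\label{T:joint}
Let $p$ be an idempotent ultrafilter on $\Z^L$, let $g_0,\ldots,g_\ell\colon\Z^L\to\Z^d$ be polynomial maps, and let $(X,\CX,\mu,T)$ be a system. The following are equivalent:
\begin{enumerate}[(i)]
\item For all $i\neq j$, the difference $g_i-g_j$ is mixing along $p$.
\item For all $f_0,\ldots,f_\ell\in L^\infty(\mu)$, we have
\[
\lim_n\int\prod_{j=0}^\ell T^{g_j(n)}f_j\,d\mu=\prod_{j=0}^\ell\int f_j\,d\mu.
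\]
\end{enumerate}
\end{theorem}

In particular, joint mixing of polynomial sequences along $p$ is a spectral property of the action.

The theorem can be restated without ultrafilters. An \emph{IP system} in $\Z^L$ is the family of finite sums $n_\alpha=\sum_{i\in\alpha}n_i$ of a sequence $(n_i)$, where $\alpha\subset\N$ is finite and non-empty. A \emph{subsystem} is the IP system generated by $n_{\beta_1},n_{\beta_2},\ldots$, where $\max\beta_i<\min\beta_{i+1}$. An \emph{IP-limit} is a limit as $\min\alpha\to\infty$. A sequence $(a(n))_{n\in\N}$ \emph{IP$^*$-converges} to $a$ if for every $\varepsilon>0$ the set $\{n\colon|a(n)-a|<\varepsilon\}$ meets every IP system in $\N$.

\begin{corollary}\label{C:IP}
Let $g_0,\ldots,g_\ell$ and the system be as in Theorem~\ref{T:joint}.
\begin{enumerate}[(i)]
\item Suppose that $T^{g_i(n_\alpha)-g_j(n_\alpha)}$ is mixing, in the sense of IP-limits, for all $i\neq j$. Then $(n_\alpha)$ has a subsystem along which the IP-limit of \eqref{E:corr} is $\prod_j\int f_j\,d\mu$ for all bounded $f_0,\ldots,f_\ell$.
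\item Let $L=1$, and suppose that $T^{g_i(n)-g_j(n)}$ is mixing, in the sense of IP$^*$-convergence, for all $i\neq j$. Then \eqref{E:corr} IP$^*$-converges to $\prod_j\int f_j\,d\mu$ for all bounded $f_0,\ldots,f_\ell$.
\end{enumerate}
\end{corollary}

\begin{remark}
Passing to a subsystem in (i) is necessary even for linear maps. Ledrappier's mixing $\Z^2$-action~\cite{Le78} is not jointly mixing along $(0,0),(2^r,0),(0,2^r)$.
\end{remark}

\subsection{Characteristic factors}
Theorem~\ref{T:joint} is the case of the trivial factor in a result about arbitrary systems.

\begin{definition}
A polynomial map $g$ is \emph{mixing along $p$ relative to a factor $\CZ$} if for all $f,f'\in L^\infty(\mu)$ we have
\begin{equation}\label{E:relmix}
\lim_n\norm{\E(f\cdot T^{g(n)}f'|\CZ)-\E(f|\CZ)\cdot T^{g(n)}\E(f'|\CZ)}_{L^2(\mu)}=0.
\end{equation}
\end{definition}

\begin{theorem}\label{T:relative}
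Let $p$, $g_0,\ldots,g_\ell$, and $(X,\CX,\mu,T)$ be as in Theorem~\ref{T:joint}. Let $\CZ$ be a factor such that $g_i-g_j$ is mixing along $p$ relative to $\CZ$ for all $i\neq j$. Then for all $f_0,\ldots,f_\ell\in L^\infty(\mu)$, we have
\begin{equation}\label{E:relative}
\lim_n\Big\Vert\E\Big(\prod_{j=0}^\ell T^{g_j(n)}f_j\Big|\CZ\Big)-\prod_{j=0}^\ell T^{g_j(n)}\E(f_j|\CZ)\Big\Vert_{L^2(\mu)}=0.
\end{equation}
\end{theorem}

For primitive extensions, this is the multiple mixing step in the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon~\cite{BMc00}. Theorem~\ref{T:relative} makes no assumption on any sequence other than the differences.

Every system has a canonical factor to which the theorem applies. Call $f\in L^2(\mu)$ \emph{$g$-rigid} if $\lim_n\Vert T^{g(n)}f-f\Vert_{L^2(\mu)}=0$. Given a factor $\CZ$, let $(\mu_x)$ be the disintegration of $\mu$ over $\CZ$, and let $\tX$ be the \emph{relative square}, that is, $X\times X$ with the diagonal action and the measure $\tmu:=\int\mu_x\times\mu_x\,d\mu(x)$. Let $\CZ^+$ be the factor generated by $\CZ$ and the functions
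\[
x\mapsto\int U(x,y)\psi(y)\,d\mu_x(y),
\]
where $\psi\in L^\infty(\mu)$ and $U\in L^\infty(\tmu)$ is $(g_i-g_j)$-rigid for some $i\neq j$. Start from the trivial factor and iterate $\CZ\mapsto\CZ^+$, taking joins at limit ordinals. The process stops at a factor $\CD=\CD^+$, which we call the \emph{distal factor of the differences}.

\begin{corollary}\label{C:distal}
In every system, \eqref{E:relative} holds with $\CZ=\CD$.
\end{corollary}

\subsection{Mildly mixing transformations}
An invertible transformation $T$ is \emph{mildly mixing}~\cite{FW78} if there is no non-constant $f\in L^2(\mu)$ with $T^{n_k}f\to f$ in norm for some $n_k\to\infty$. This property lies between weak mixing and mixing, and it plays for IP$^*$-convergence the role that weak mixing plays for Ces\`aro convergence.

\begin{theorem}\label{T:mild}
Let $q_1,\ldots,q_\ell\in\Z[n]$ be non-constant. The following are equivalent:
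\begin{enumerate}[(i)]
\item The degrees of $q_1,\ldots,q_\ell$ are distinct.
\item For all commuting mildly mixing $T_1,\ldots,T_\ell$ and all bounded $f_0,\ldots,f_\ell$, the sequence
\[
\int f_0\cdot T_1^{q_1(n)}f_1\cdots T_\ell^{q_\ell(n)}f_\ell\,d\mu
\]
IP$^*$-converges to $\prod_{j=0}^\ell\int f_j\,d\mu$.
\item The same holds for all commuting mixing $T_1,\ldots,T_\ell$.
\end{enumerate}
\end{theorem}

For weakly mixing transformations and Ces\`aro averages, the corresponding condition is that no two of the polynomials are proportional~\cite{FrKu25}. So the usual parallel between weak and mild mixing breaks down already for the pair $n^2$, $n^2+n$.

\subsection{Key ideas and obstacles}
The Ces\`aro proofs in \cite{FrKu25,KKS26} go through seminorm estimates, and several of their tools are missing here. Limits along $p$ are not translation invariant, and iterated limits cannot be interchanged. Invariant functions are replaced by rigid ones, which have no description in terms of eigenfunctions. Moreover, a function invariant under $R$ is fixed by every $R^{q(n)}$, whereas a function that is rigid along $R^n$ can be mixing along $R^{n^2}$. Theorem~\ref{T:mild} shows that this affects what is true.

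We proceed as follows.
\begin{itemize}
\item To each position $j$ we attach a group $\Lambda_j$ of polynomial maps along which $f_j$ is rigid. These groups satisfy the ascending chain condition, so if the theorem fails, then it fails for a maximal tuple $(\Lambda_0,\ldots,\Lambda_\ell)$.

\item A PET argument modulo $\Lambda:=\bigcap_j\Lambda_j$ shows that some dual function has a non-zero box correlation in directions $c_1,\ldots,c_s\notin\Lambda$. We know nothing else about these directions.

\item We delete the directions one at a time, always the innermost first, so that no limits are interchanged. The last direction lies outside some $\Lambda_i$. We move to position $i$, where deleting it produces a function that is rigid along a strictly larger group. By maximality, the theorem applies to that function.
\end{itemize}
Maximality provides an exact identity, so no quantitative seminorm estimates are needed. We do not obtain seminorm control of bounded degree, as \cite{KKS26} does for Ces\`aro averages.

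Dual functions and the dual-difference interchange come from the degree lowering method of Peluse~\cite{Pe19} and Peluse and Prendiville~\cite{PP24}. Ergodic versions were developed in \cite{Fr23,FrKu25}. Passing control from one function to another and back is a feature of the seminorm smoothing argument in \cite{FrKu25}. The use of finite generation for polynomial IP-limits goes back to \cite{BFM96,BMc00}.

\section{Ergodic background and definitions}\label{S:background}

\subsection{Polynomial maps}
Fix $D\in\N$ at least as large as the degrees of the given maps. Let $\CP$ be the additive group of polynomial maps $\Z^L\to\Z^d$ of degree at most $D$ that vanish at $0$. It is finitely generated, so every increasing chain of subgroups stabilizes. For $m\in\Z^L$ let
\[
\partial_mg(n):=g(m+n)-g(m)-g(n).
\]
Then $\partial_m$ is an endomorphism of $\CP$ that lowers the degree of every non-zero map, where the zero map has degree $0$. Direct computation gives
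\begin{equation}\label{E:cocycle}
\partial_{m+m'}=\partial_m+\partial_{m'}+\partial_m\partial_{m'}.
\end{equation}

\begin{definition}
A subgroup $\Lambda\leq\CP$ is \emph{closed} if $\partial_m\Lambda\subset\Lambda$ for most $m$.
\end{definition}

By finite generation, it is enough that each $g\in\Lambda$ satisfies $\partial_mg\in\Lambda$ for most $m$. Finite intersections of closed subgroups are closed.

\subsection{Van der Corput's lemma and rigid vectors}
The next two lemmas are essentially known, and we include their short proofs.

\begin{lemma}\label{L:vdC}
Let $(u_n)$ be a bounded sequence in a Hilbert space and $u:=\lim_nu_n$. Then $\norm{u}^2\leq\lim_m\lim_n\langle u_{m+n},u_n\rangle$.
\end{lemma}

\begin{proof}
Assume that $\norm{u_n}\leq1$, and call the right side $\gamma$. By idempotency, $u$ is the iterated limit over $m_1,\ldots,m_r$ of $\E_{a\in[r]}\,u_{m_a+\cdots+m_r}$. For the same reason, the inner product of two distinct terms of this average has iterated limit $\gamma$. The norm is weakly lower semicontinuous, so $\norm{u}^2\leq 1/r+(1-1/r)\gamma$. Let $r\to\infty$.
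\end{proof}

Let $(U^v)_{v\in\Z^d}$ be an orthogonal representation on a Hilbert space $H$. For $g\in\CP$ and $\Lambda\leq\CP$, let
\[
H_g:=\{f\in H\colon\lim_n\Vert U^{g(n)}f-f\Vert=0\},\qquad H_\Lambda:=\bigcap_{g\in\Lambda}H_g,\qquad P_gf:=\lim_nU^{g(n)}f.
\]
The spaces $H_g$ and $H_\Lambda$ are closed and invariant. For a given $f$, the maps $g$ with $f\in H_g$ form a group. Part (i) below is due to Bergelson, Furstenberg, and McCutcheon~\cite{BFM96}. For one operator, the decomposition in the proof appears in~\cite{BKL14}.

\begin{lemma}\label{L:rigid}
\begin{enumerate}[(i)]
\item $P_g$ is the orthogonal projection onto $H_g$.
\item For every $\Lambda\leq\CP$, the space $H_\Lambda$ is the closed span of the spaces $H_{\Lambda'}$ with $\Lambda'\supset\Lambda$ closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a non-zero closed invariant subspace $K$ \emph{pure} if there is a subgroup $\Lambda_K$ such that $K\subset H_{\Lambda_K}$ and $K\cap H_g=\{0\}$ for all $g\notin\Lambda_K$. Every non-zero closed invariant subspace $K'$ contains a pure one, namely $K'\cap H_\Lambda$ with $\Lambda$ maximal such that this intersection is non-zero. Hence $H$ is an orthogonal sum of pure subspaces. Both assertions follow once we show, for pure $K$, that $\Lambda_K$ is closed and that $P_g$ vanishes on $K$ for $g\notin\Lambda_K$.

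We work on $K$ and prove the following by induction on the degree of $g$: if $g\in\Lambda_K$, then $\partial_mg\in\Lambda_K$ for most $m$, and if $g\notin\Lambda_K$, then $P_g=0$. This is clear for $g=0$. For $g\neq0$ there are two cases.

Suppose that $\partial_mg\notin\Lambda_K$ for most $m$. By induction, for these $m$ and $f\in K$,
\[
\lim_n\langle U^{g(m+n)}f,U^{g(n)}f\rangle=\langle P_{\partial_mg}U^{g(m)}f,f\rangle=0.
\]
Lemma~\ref{L:vdC} gives $P_g=0$. In particular $g\notin\Lambda_K$, so both claims hold.

Suppose that $\partial_mg\in\Lambda_K$ for most $m$. Then
\[
P_gf=\lim_m\lim_nU^{g(m)}U^{g(n)}U^{\partial_mg(n)}f=P_g^2f.
\]
If $P_gf'=f'$, then $U^{g(n)}f'\to f'$ weakly, hence in norm. So $P_gK\subset K\cap H_g$, which is $\{0\}$ if $g\notin\Lambda_K$.
\end{proof}

\subsection{Rigid factors and relative mixing}
Now let $H=L^2(\mu)$ for a system. We call the elements of $H_\Lambda$ \emph{$\Lambda$-rigid}. This space contains the constants and is closed under $f\mapsto|f|$. So it equals $L^2(\CR_\Lambda)$ for a factor $\CR_\Lambda$, and similarly $H_g=L^2(\CR_g)$. By Lemma~\ref{L:rigid}, the operator $\E(\cdot|\CR_\Lambda)$ is the product of the commuting projections $P_g$ over a finite set of generators of $\Lambda$. We shall use two consequences of this and of the definitions.
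\begin{itemize}
\item Conditional expectation onto any factor commutes with the action, so it preserves $\Lambda$-rigidity.
\item The operator $\E(\cdot|\CR_\Lambda)$ commutes with lifting a function to an extension of the system.
\end{itemize}

We regard $\CZ$ as a factor of the relative square $\tX$, and write $(f\otimes f')(x,y):=f(x)f'(y)$. Then $\E(f\otimes f'|\CZ)=\E(f|\CZ)\,\E(f'|\CZ)$.

\begin{lemma}\label{L:square}
If $g$ is mixing along $p$ relative to $\CZ$, then $\CR_g\subset\CZ$, and $g$ is also mixing along $p$ relative to $\CZ$ in the system $\tX$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $g$-rigid. Then $f_1:=f-\E(f|\CZ)$ is $g$-rigid, and \eqref{E:relmix} gives $\int f_1^2\,d\mu=\lim_n\int f_1\cdot T^{g(n)}f_1\,d\mu=0$. This proves the first claim.

For tensor products, both terms in \eqref{E:relmix} on $\tX$ are products of two corresponding terms on $X$, so \eqref{E:relmix} holds. The general case follows by $L^2$-approximation, one function at a time.
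\end{proof}

For $U\in L^\infty(\tmu)$ we define
\begin{equation}\label{E:star}
U^\sharp(x,x'):=\int U(x,y)\,U(x',y)\,d\mu_x(y).
\end{equation}
The map $U\mapsto U^\sharp$ commutes with the action, preserves $1$-boundedness, and is Lipschitz in $L^2(\tmu)$ on $1$-bounded functions. Hence it preserves $\Lambda$-rigidity.

\subsection{Box correlations}
A \emph{word} is a finite, possibly empty, sequence $w=(c_1,\ldots,c_s)$ of elements of $\CP$, called its \emph{letters}. In analogy with Host's box seminorms~\cite{Ho09}, for $f\in L^\infty(\mu)$ we let
\[
\Delta_{w;\uh}f:=\prod_{\eps\in\{0,1\}^s}T^{\eps_1c_1(h_1)+\cdots+\eps_sc_s(h_s)}f,\qquad\Phi_w(f):=\lim_{\uh}\int\Delta_{w;\uh}f\,d\mu.
\]
Thus $\Phi_\emptyset(f)=\int f\,d\mu$. The order of the letters matters. Adding a letter at the beginning or at the end of $w$ gives
\begin{align}
\Phi_{(c,w)}(f)&=\lim_m\Phi_w(f\cdot T^{c(m)}f),\label{E:first}\\
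\Phi_{(w,c)}(f)&=\lim_{\uh}\int\Delta_{w;\uh}f\cdot\E(\Delta_{w;\uh}f|\CR_c)\,d\mu.\label{E:last}
\end{align}
For a factor $\CZ$, we write $\Phi_w(f|\CZ)$ for $\Phi_w(f\otimes f)$ computed in $\tX$. Then
\begin{equation}\label{E:relbox}
\Phi_w(f|\CZ)=\lim_{\uh}\norm{\E(\Delta_{w;\uh}f|\CZ)}_{L^2(\mu)}^2\geq\Phi_w(f)^2.
\end{equation}

The next lemma makes up for the lack of translation invariance.

\begin{lemma}\label{L:double}
For every word $w=(c_1,\ldots,c_s)$ and $f\in L^\infty(\mu)$, we have
\[
\lim_{h_1^0}\lim_{h_1^1}\cdots\lim_{h_s^0}\lim_{h_s^1}\int\prod_{\eps\in\{0,1\}^s}T^{c_1(h_1^{\eps_1})+\cdots+c_s(h_s^{\eps_s})}f\,d\mu=\Phi_w(f).
\]
\end{lemma}

\begin{proof}
We induct on $s$, the case $s=0$ being trivial. Let $w':=(c_2,\ldots,c_s)$ and $\kappa(v):=\Phi_{w'}(f\cdot T^vf)$ for $v\in\Z^d$. By induction and invariance of $\mu$, the left side equals $\lim_h\lim_{h'}\kappa(c_1(h')-c_1(h))$. The function
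\[
\kappa(v)=\lim_{\uh}\langle\Delta_{w';\uh}f,T^v\Delta_{w';\uh}f\rangle
\]
is positive definite. So $\kappa(v)=\langle\xi,U^v\xi\rangle$ for some orthogonal representation $U$ and vector $\xi$. By Lemma~\ref{L:rigid}, the double limit equals
\[
\langle P_{c_1}\xi,P_{c_1}\xi\rangle=\langle\xi,P_{c_1}\xi\rangle=\lim_h\kappa(c_1(h)).
\]
By \eqref{E:first}, this is $\Phi_w(f)$.
\end{proof}

\section{Preparation: PET induction modulo a closed subgroup}\label{S:PET}

In this section $\Lambda\leq\CP$ is closed, and $\equiv$ denotes congruence modulo $\Lambda$. For a family $g_0,\ldots,g_\ell\in\CP$ we write
\begin{equation}\label{E:M}
M(f_0,\ldots,f_\ell):=\lim_n\int\prod_{j=0}^\ell T^{g_j(n)}f_j\,d\mu.
\end{equation}
This does not change if the same map is added to every $g_j$. If $f_j$ is $\Lambda$-rigid, then it also does not change when $g_j$ is replaced by a congruent map. We adapt the PET scheme of \cite{Be87,BMc00} to prove the following.

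\begin{proposition}\label{P:PET}
Suppose that $g_j\not\equiv g_0$ for $j\in[\ell]$, and let $f_0,\ldots,f_\ell\in L^\infty(\CR_\Lambda)$. If $\Phi_w(f_0)=0$ for every word $w$ with letters in $\CP\setminus\Lambda$, including the empty word, then $M(f_0,\ldots,f_\ell)=0$.
\end{proposition}

\subsection{Degrees modulo $\Lambda$}
Define subgroups by
\[
\Lambda^{(0)}:=\Lambda,\qquad\Lambda^{(r+1)}:=\{g\in\CP\colon\partial_mg\in\Lambda^{(r)}\text{ for most }m\}.
\]
They increase because $\Lambda$ is closed, and $\Lambda^{(D)}=\CP$. Let $\deg_\Lambda g$ be the least $r$ with $g\in\Lambda^{(r)}$. Since $p$ is an ultrafilter,
\begin{equation}\label{E:degree}
\deg_\Lambda g\geq1\quad\Longrightarrow\quad\deg_\Lambda\partial_mg=\deg_\Lambda g-1\ \text{ for most }m.
\end{equation}

\begin{lemma}\label{L:distinct}
If $g\in\CP$ and $a\in\CP\setminus\Lambda$, then $\partial_mg\not\equiv a$ for most $m$.
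\end{lemma}

\begin{proof}
Otherwise $\partial_mg\equiv a$ for most $m$. By idempotency there are $m,m'$ such that $\partial_m\Lambda\subset\Lambda$ and $\partial_mg\equiv\partial_{m'}g\equiv\partial_{m+m'}g\equiv a$. Then \eqref{E:cocycle} gives $\partial_ma\equiv-a$. Iterating, we get $a\equiv(-1)^D\partial_m^Da=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{P:PET}}
We may assume that all functions are $1$-bounded. Congruent members among $g_1,\ldots,g_\ell$ can be merged by multiplying their functions, so we may also assume that the $g_j$ are pairwise incongruent. Let $r:=\max_j\deg_\Lambda(g_j-g_0)$. Then all differences $g_i-g_j$ lie in $\Lambda^{(r)}$.

\smallskip
\textbf{Base case: $r\leq1$.} We prove by induction on $\ell$ that
\begin{equation}\label{E:linear}
|M(f_0,\ldots,f_\ell)|^{2^\ell}\leq|\Phi_w(f_0)|,\qquad w:=(g_0-g_\ell,\ldots,g_0-g_1).
\end{equation}
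For $\ell=0$ this is an equality. For $\ell\geq1$, put $g_j':=g_j-g_\ell$ and apply Lemma~\ref{L:vdC} to $u_n:=\prod_{j<\ell}T^{g_j'(n)}f_j$. We have $M(f_0,\ldots,f_\ell)=\langle f_\ell,\lim_nu_n\rangle$, and $\partial_mg_j'\in\Lambda$ for most $m$. Hence
\[
|M(f_0,\ldots,f_\ell)|^2\leq\lim_m\lim_n\int\prod_{j<\ell}T^{g_j'(n)}\big(f_j\cdot T^{g_j'(m)}f_j\big)\,d\mu.
\]
The induction hypothesis and \eqref{E:first} give \eqref{E:linear}. The letters of $w$ lie outside $\Lambda$, so the proposition holds in this case.

\smallskip
\textbf{General case: $r\geq2$.} Call $g_i$ a \emph{pivot} if $\deg_\Lambda(g_i-g_0)=r$. For a pivot $g_i$ and $t\in[D]$, let $a_t$ be the number of cosets of $\Lambda^{(t-1)}$ that contain a difference $g_j-g_i$ with $\deg_\Lambda(g_j-g_i)=t$. The \emph{weight} of the family is the lexicographic minimum of $(a_D,\ldots,a_1)$ over all pivots. We induct on the weight.

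After relabelling and translating, we may assume that the minimum is attained at $g_\ell$ and that $g_\ell=0$. Lemma~\ref{L:vdC} gives $|M(f_0,\ldots,f_\ell)|^2\leq\lim_mM_m$, where
\[
M_m:=\lim_n\int\prod_{j<\ell}T^{g_j(n)}f_j\cdot\prod_{j<\ell}T^{(g_j+\partial_mg_j)(n)}\big(T^{g_j(m)}f_j\big)\,d\mu.
\]
This is an expression of the form \eqref{E:M} for the family $\{g_j,\ g_j+\partial_mg_j\colon j<\ell\}$. All its functions are $\Lambda$-rigid, and $g_0$ still carries $f_0$.

For most $m$, no other member of the new family is congruent to $g_0$. For $g_0+\partial_mg_0$ this follows from \eqref{E:degree} and $r\geq2$. For $g_j+\partial_mg_j$ with $j\geq1$ it follows from Lemma~\ref{L:distinct}. Also, for most $m$, if $\deg_\Lambda g_j=t$ with $j<\ell$, then $g_j+\partial_mg_j$ lies in the same coset of $\Lambda^{(t-1)}$ as $g_j$.

Fix such an $m$, and let $t\geq1$ be the least value of $\deg_\Lambda g_j$ for $j<\ell$. There are three possibilities.
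\begin{itemize}
\item If $t<r$, then any member with $\deg_\Lambda$ equal to $t$ is a pivot of the new family. Using it leaves $a_{t'}$ unchanged for $t'>t$ and lowers $a_t$ by one.
\item If $t=r$ and $a_r\geq2$, then any member outside $g_0+\Lambda^{(r-1)}$ is a pivot. Using it lowers $a_r$ by one.
\item If $t=r$ and $a_r=1$, then all differences in the new family lie in $\Lambda^{(r-1)}$.
\end{itemize}
In each case the new family has smaller weight or falls under the base case. So $M_m=0$ for most $m$, and the proof is complete. \qed

\section{Proof of Theorem~\ref{T:relative} -- Reduction to a degree lowering property}\label{S:reduction}

\subsection{Preparation for induction}
We induct on $\ell$. The case $\ell=0$ is trivial. So we fix $g_0,\ldots,g_\ell\in\CP$ with $\ell\geq1$, and assume that Theorem~\ref{T:relative} holds for every proper subfamily.

Call a pair $(X,\CZ)$ \emph{admissible} if all differences $g_i-g_j$, $i\neq j$, are mixing along $p$ relative to $\CZ$. By Lemma~\ref{L:square}, the pair $(\tX,\CZ)$ is then admissible too. Let $M$ be as in \eqref{E:M}. For an admissible pair, the induction hypothesis gives
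\begin{equation}\label{E:short}
M(f_0,\ldots,f_\ell)=0\quad\text{if $f_i$ is $\CZ$-measurable and $\E(f_k|\CZ)=0$ for some $k\neq i$.}
\end{equation}
Indeed, in this situation $\E(\prod_{j\neq i}T^{g_j(n)}f_j|\CZ)$ tends to $0$ in norm.

For a tuple $\bL=(\Lambda_0,\ldots,\Lambda_\ell)$ of subgroups of $\CP$, consider the following property.

\smallskip
$(P_{\bL})$ \emph{For every admissible pair and all $f_j\in L^\infty(\CR_{\Lambda_j})$, we have}
\[
M(f_0,\ldots,f_\ell)=M(\E(f_0|\CZ),\ldots,\E(f_\ell|\CZ)).
\]

It suffices to prove $(P_{\bL})$ for all $\bL$. To see this, suppose that $\E(f_k|\CZ)=0$ for some $k$, so that $\E(f_k\otimes f_k|\CZ)=0$. Applying $(P_{\bL})$ with trivial groups to $(\tX,\CZ)$, we get
\[
\lim_n\Big\Vert\E\Big(\prod_jT^{g_j(n)}f_j\Big|\CZ\Big)\Big\Vert_{L^2(\mu)}^2=\lim_n\int\prod_jT^{g_j(n)}(f_j\otimes f_j)\,d\tmu=0.
\]
Then \eqref{E:relative} follows by multilinearity.

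\subsection{A maximal counterexample}
Suppose that $(P_{\bL})$ fails for some $\bL$. By the ascending chain condition, we can choose such a tuple that is maximal under coordinatewise inclusion. It remains fixed until the end of Section~\ref{S:lowering}.

Each $\Lambda_j$ is closed. Otherwise every closed $\Lambda'\supset\Lambda_j$ would be strictly larger, and the property would hold with $\Lambda'$ in place of $\Lambda_j$. Both sides of the identity are linear and $L^2$-continuous in $f_j$, so Lemma~\ref{L:rigid}(ii) would give $(P_{\bL})$. It follows that
\[
\Lambda:=\Lambda_0\cap\cdots\cap\Lambda_\ell
\]
is closed.

Fix an admissible pair $(X,\CZ)$ on which $(P_{\bL})$ fails, and let
\[
\CK_j:=\{f\in L^\infty(\CR_{\Lambda_j})\colon\E(f|\CZ)=0\}.
\]
Split each function of a counterexample into its conditional expectation on $\CZ$ and an element of $\CK_j$. The mixed terms vanish by \eqref{E:short}. So there are $f_j^*\in\CK_j$ with
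\begin{equation}\label{E:counter}
M(f_0^*,\ldots,f_\ell^*)\neq0.
\end{equation}
We also have
\begin{equation}\label{E:incongruent}
g_i-g_j\notin\Lambda\quad\text{for all }i\neq j.
\end{equation}
Otherwise Lemma~\ref{L:square} would give $\CR_{\Lambda_0}\subset\CR_{g_i-g_j}\subset\CZ$, and hence $f_0^*=0$.

\subsection{Dual functions}
Given an index $i$ and $f=(f_j)_{j\neq i}$ with $f_j\in\CK_j$, let $M_i(f;\psi)$ be the value of $M$ with $\psi$ in position $i$ and $f_j$ in position $j\neq i$. We call
\begin{equation}\label{E:dual}
F:=\E\Big(\lim_n\prod_{j\neq i}T^{g_j(n)-g_i(n)}f_j\,\Big|\,\CR_{\Lambda_i}\Big)
\end{equation}
the \emph{dual function at $i$} generated by $f$. It is bounded and satisfies
\begin{equation}\label{E:duality}
\int F\psi\,d\mu=M_i(f;\psi)\quad\text{for all }\psi\in L^\infty(\CR_{\Lambda_i}).
\end{equation}
Taking $\psi:=\E(F|\CZ)$ and using \eqref{E:short}, we see that $\E(F|\CZ)=0$. So $F\in\CK_i$.

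\subsection{Reduction to a degree lowering property}
We say that a word $w$ is \emph{null at $i$} if $\Phi_w(F|\CZ)=0$ for every dual function $F$ at $i$.

\begin{proposition}\label{P:lowering}
Let $i\neq k$, and let $w$ be a word that is null at $k$. Then:
\begin{enumerate}[(i)]
\item $w$ is null at $i$;
\item $(w,c)$ is null at $i$ for every $c\in\CP\setminus\Lambda_i$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:relative} assuming Proposition~\ref{P:lowering}]
We claim that every word with letters in $\CP\setminus\Lambda$ is null at every index. For the empty word, this says that dual functions are orthogonal to $\CZ$, which we have just seen. Suppose that $w$ is null at every index and $c\notin\Lambda$. Choose $i$ with $c\notin\Lambda_i$. By part (ii), the word $(w,c)$ is null at $i$. By part (i), it is then null at all other indices. This proves the claim.

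Let $F$ be the dual function at $0$ generated by $f_1^*,\ldots,f_\ell^*$. By \eqref{E:counter} and \eqref{E:duality} we have $F\neq0$, and therefore
\[
M(F,f_1^*,\ldots,f_\ell^*)=\int F^2\,d\mu>0.
\]
On the other hand, the claim and \eqref{E:relbox} give $\Phi_w(F)=0$ for all words $w$ with letters in $\CP\setminus\Lambda$. All the functions involved are $\Lambda$-rigid, and \eqref{E:incongruent} holds. So Proposition~\ref{P:PET} gives $M(F,f_1^*,\ldots,f_\ell^*)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:relative} -- The degree lowering property}\label{S:lowering}

We prove both parts of Proposition~\ref{P:lowering} together. Let $w=(c_1,\ldots,c_s)$, and let $F$ be the dual function at $i$ generated by $f=(f_j)_{j\neq i}$. After scaling, the $f_j$ and $F$ are $1$-bounded.

\subsection{Use of the induction hypotheses}
We define an algebra $\CA\subset L^\infty(\tmu)$ and $1$-bounded functions $U_{\uh}\in\CA$ as follows.
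\begin{itemize}
\item For part (i), $\CA$ consists of the constants, and $U_{\uh}:=1$.
\item For part (ii), $\CA$ consists of the bounded $(\Lambda_i+\Z c)$-rigid functions on $\tX$, and $U_{\uh}:=\E(\Delta_{w;\uh}(F\otimes F)|\CR_c)$. This function lies in $\CA$ because $F\otimes F$ is $\Lambda_i$-rigid.
\end{itemize}
In both cases, the elements of $\CA$ are $\Lambda_i$-rigid, and $\CA$ is closed under the operation \eqref{E:star}. By \eqref{E:last}, our task is to show that
\[
\eta:=\lim_{\uh}\int\Delta_{w;\uh}(F\otimes F)\cdot U_{\uh}\,d\tmu
\]
is zero.

Let $V\in\CA$ and $\psi_j\in L^\infty(\CR_{\Lambda_j})$, $j\neq i$, be $1$-bounded. We claim that
\begin{equation}\label{E:key}
\Big|\lim_n\int V\cdot\prod_{j\neq i}T^{g_j(n)-g_i(n)}(\psi_j\otimes\psi_j)\,d\tmu\Big|\leq\norm{\E(\psi_k|\CZ)}_{L^2(\mu)}^2.
\end{equation}
The limit is an expression of the form \eqref{E:M} on the admissible pair $(\tX,\CZ)$. It does not change when every function in it is replaced by its conditional expectation on $\CZ$. For part (i), this is Theorem~\ref{T:relative} for the subfamily $(g_j)_{j\neq i}$. For part (ii), it follows from the maximality of $\bL$, since $\Lambda_i+\Z c$ strictly contains $\Lambda_i$. Now $\E(\psi_k\otimes\psi_k|\CZ)=\E(\psi_k|\CZ)^2$, and \eqref{E:key} follows.

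\subsection{Linearization}
Let $v(\uh):=c_1(h_1)+\cdots+c_s(h_s)$. Separating the vertex $\eps=(1,\ldots,1)$ of the cube, we write
\[
\Delta_{w;\uh}(F\otimes F)=T^{v(\uh)}(F\otimes F)\cdot\prod_{t\in[s]}B_{t,\uh},
\]
where each $B_{t,\uh}$ is $1$-bounded, $\Lambda_i$-rigid, and independent of $h_t$. For $\phi\in L^2(\mu)$ let
\[
I_{\uh}(\phi):=\int T^{v(\uh)}(\phi\otimes F)\cdot U_{\uh}\cdot\prod_{t\in[s]}B_{t,\uh}\,d\tmu,\qquad I(\phi):=\lim_{\uh}I_{\uh}(\phi).
\]
Then $\eta=I(F)$. Since $|I(\phi)|\leq\norm{\phi}_{L^1(\mu)}$, there is $\Psi\in L^\infty(\mu)$ with $I(\phi)=\int\phi\Psi\,d\mu$ for all $\phi$.

Apart from the translate of $\phi$, all factors in $I_{\uh}(\phi)$ are $\Lambda_i$-rigid on $\tX$. Hence $I(\phi)=I(\E(\phi|\CR_{\Lambda_i}))$, which means that $\Psi$ is $\Lambda_i$-rigid. By \eqref{E:duality},
\begin{equation}\label{E:eta}
\eta=M_i(f;\Psi).
\end{equation}

\subsection{Dual-difference interchange}
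The function $\Psi$ is now fixed, and we vary the other entries.

\begin{lemma}\label{L:interchange}
Let $f'=(f_j')_{j\neq i}$ with $f_j'\in\CK_j$. If $\Phi_w(f_k'|\CZ)=0$, then $M_i(f';\Psi)=0$.
\end{lemma}

\begin{proof}
We may assume that the $f_j'$ are $1$-bounded. Put
\[
\phi_n:=\prod_{j\neq i}T^{g_j(n)-g_i(n)}f_j',\qquad\phi_\infty:=\lim_n\phi_n,
\]
so that $M_i(f';\Psi)=I(\phi_\infty)$.

Let $r\in\N$, and take an arbitrary array $(h_{t,a})_{t\in[s],\,a\in[r]}$ in $\Z^L$. For $\ba\in[r]^s$ let $\uh_{\ba}:=(h_{1,a_1},\ldots,h_{s,a_s})$. For $\ba^0,\ba^1\in[r]^s$ and $\eps\in\{0,1\}^s$, let $\ba^\eps:=(a_1^{\eps_1},\ldots,a_s^{\eps_s})$. Suppressing the dependence on $\ba^0,\ba^1$ and on the array, we write
\[
\Box\phi:=\prod_{\eps\in\{0,1\}^s}T^{v(\uh_{\ba^\eps})}\phi,\qquad W:=\prod_{\eps\in\{0,1\}^s}U_{\uh_{\ba^\eps}}\in\CA.
\]

The function $B_{t,\uh_{\ba}}$ does not depend on $a_t$. We apply the Cauchy-Schwarz inequality once in each of the variables $a_1,\ldots,a_s$ to remove these functions. For bounded $\phi$, this gives
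\[
\big|\E_{\ba}\,I_{\uh_{\ba}}(\phi)\big|^{2^s}\leq\E_{\ba^0,\ba^1}\Big|\int\Box\phi(x)\cdot\Box F(y)\cdot W(x,y)\,d\tmu(x,y)\Big|.
\]
One more application, in the variable $y$, removes $\Box F$. The square of the last integral is at most
\[
\int\Big(\int\Box\phi(x)\,W(x,y)\,d\mu_y(x)\Big)^2d\mu(y)=\int(\Box\phi\otimes\Box\phi)\cdot W^\sharp\,d\tmu.
\]
Therefore
\begin{equation}\label{E:CS}
\big|\E_{\ba}\,I_{\uh_{\ba}}(\phi)\big|^{2^{s+1}}\leq\E_{\ba^0,\ba^1}\int(\Box\phi\otimes\Box\phi)\cdot W^\sharp\,d\tmu.
\end{equation}
Here $W^\sharp\in\CA$ is $1$-bounded and does not depend on $\phi$.

We use \eqref{E:CS} with $\phi:=\phi_n$ and take the limit in $n$, keeping the array fixed. Each $I_{\uh}$ is a bounded linear functional on $L^2(\mu)$, so on the left $\phi_n$ is replaced by $\phi_\infty$. On the right, commutativity gives
\[
\Box\phi_n=\prod_{j\neq i}T^{g_j(n)-g_i(n)}\,\Box f_j',
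\]
and $\Box f_j'$ is $\Lambda_j$-rigid. So \eqref{E:key} applies, and we obtain
\begin{equation}\label{E:array}
\big|\E_{\ba}\,I_{\uh_{\ba}}(\phi_\infty)\big|^{2^{s+1}}\leq\E_{\ba^0,\ba^1}\norm{\E(\Box f_k'|\CZ)}_{L^2(\mu)}^2=\E_{\ba^0,\ba^1}\int\Box(f_k'\otimes f_k')\,d\tmu.
\end{equation}

This holds for every array. We now apply to both sides the iterated limit
\[
\lim_{h_{1,1}}\cdots\lim_{h_{1,r}}\ \lim_{h_{2,1}}\cdots\lim_{h_{2,r}}\ \cdots\ \lim_{h_{s,1}}\cdots\lim_{h_{s,r}}.
\]
For each $\ba$, the term $I_{\uh_{\ba}}(\phi_\infty)$ becomes $I(\phi_\infty)$.

On the right, consider a pair with $a_t^0\neq a_t^1$ for all $t$. The product $\Box$ is unchanged when $a_t^0$ and $a_t^1$ are swapped, so we may assume that $a_t^0<a_t^1$ for all $t$. By Lemma~\ref{L:double} applied on $\tX$, the corresponding term becomes $\Phi_w(f_k'|\CZ)=0$. The remaining pairs form a proportion at most $s/r$ of all pairs, and each contributes at most $1$. Hence $|I(\phi_\infty)|^{2^{s+1}}\leq s/r$. Since $r$ is arbitrary, the lemma follows.
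\end{proof}

\subsection{End of the proof of Proposition~\ref{P:lowering}}
Let $\Psi':=\Psi-\E(\Psi|\CZ)\in\CK_i$. By \eqref{E:short}, we have $M_i(f';\Psi)=M_i(f';\Psi')$ whenever $f_j'\in\CK_j$ for all $j\neq i$.

Let $F'$ be the dual function at $k$ generated by $\Psi'$ in position $i$ and $f_j$ in the positions $j\neq i,k$. Since $w$ is null at $k$, we have $\Phi_w(F'|\CZ)=0$. Let $f'$ be obtained from $f$ by replacing $f_k$ with $F'\in\CK_k$. By \eqref{E:duality} and Lemma~\ref{L:interchange},
\[
\int(F')^2\,d\mu=M_i(f';\Psi')=M_i(f';\Psi)=0.
\]
So $F'=0$. Using \eqref{E:eta} and \eqref{E:duality} once more, we get
\[
\eta=M_i(f;\Psi')=\int F'f_k\,d\mu=0.
\]
This proves Proposition~\ref{P:lowering}, and with it Theorem~\ref{T:relative}. \qed

\section{Proofs of the applications}\label{S:applications}

\subsection{Proofs of Theorem~\ref{T:joint} and Corollaries~\ref{C:IP} and~\ref{C:distal}}
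In Theorem~\ref{T:joint}, the implication (i)$\implies$(ii) is Theorem~\ref{T:relative} for the trivial factor. For the converse, take all but two of the functions equal to $1$.

For Corollary~\ref{C:IP} we use three standard facts; see \cite[Chapter~8]{Fu81} and \cite[Chapter~5]{HS12}.
\begin{itemize}
\item Countably many bounded sequences indexed by an IP system have IP-limits along a common subsystem.
\item For every IP system there is an idempotent ultrafilter that contains all the tails $\{n_\alpha\colon\min\alpha>r\}$.
\item A subset of $\N$ meets every IP system in $\N$ if and only if it belongs to every idempotent ultrafilter on $\N$.
\end{itemize}
Part (ii) follows from the third fact and Theorem~\ref{T:joint}. For part (i), the first fact and the separability of $L^2(\mu)$ give a subsystem along which \eqref{E:corr} has an IP-limit for all bounded functions. Let $p$ be an idempotent containing the tails of this subsystem. IP-limits along the subsystem agree with limits along $p$, so Theorem~\ref{T:joint} identifies them.

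For Corollary~\ref{C:distal}, we check that each difference $g:=g_i-g_j$ is mixing along $p$ relative to $\CD$. It suffices to verify \eqref{E:relmix} when $\E(f|\CD)=0$. Form the relative square over $\CD$ and put $U:=\E(f'\otimes f'|\CR_g)$. By Lemma~\ref{L:rigid},
\[
\lim_n\norm{\E(f\cdot T^{g(n)}f'|\CD)}_{L^2(\mu)}^2=\int f(x)\Big(\int U(x,y)f(y)\,d\mu_x(y)\Big)d\mu(x).
\]
The inner integral is measurable with respect to $\CD^+=\CD$, so the right side is $0$. \qed

\subsection{Proof of Theorem~\ref{T:mild}: distinct degrees}
We prove (i)$\implies$(ii). Let $T_1,\ldots,T_\ell$ generate the $\Z^\ell$-action, with $T^{e_j}=T_j$. Put $g_0:=0$ and $g_j:=q_je_j$. Let $p$ be an idempotent ultrafilter on $\N$, viewed as an ultrafilter on $\Z$; it is non-principal. By Theorem~\ref{T:joint} and Lemma~\ref{L:rigid}(i), it suffices to show that $\CR_{g_i-g_j}$ is trivial for $i\neq j$.

Suppose that it is not. By Lemma~\ref{L:rigid}(ii), there are a closed subgroup $\Lambda$ containing $g_i-g_j$ and a non-constant $\Lambda$-rigid function $f$. We may assume that $g_i$ has the larger degree $r$. Let $a$ be the leading coefficient of $q_i$. Choose $m\in\N$ with $\partial_m\Lambda\subset\Lambda$. Then $\Lambda$ contains the map
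\[
\partial_m^{r-1}(g_i-g_j)(n)=r!\,a\,m^{r-1}n\,e_i.
\]
So $T_i^{bn}f\to f$ in norm along $p$ for some integer $b\neq0$. This contradicts the mild mixing of $T_i$.

The implication (ii)$\implies$(iii) holds because mixing transformations are mildly mixing.

\subsection{Proof of Theorem~\ref{T:mild}: two equal degrees}
The implication (iii)$\implies$(i) follows from the next result, on taking the remaining transformations equal to $T_1$ and the remaining functions equal to $1$. Related constructions for a single transformation appear in \cite{BKL14,Ze22}.

\begin{proposition}\label{P:example}
Let $q_1,q_2\in\Z[n]$ have the same degree $D\geq1$. There exist commuting mixing transformations $T_1,T_2$, a set $A$ with $\mu(A)=1/2$, and an IP system $(n_\alpha)$ in $\N$ such that
\[
\mu\big(T_1^{-q_1(n_\alpha)}A\cap T_2^{-q_2(n_\alpha)}A\big)\geq1/3\quad\text{for every }\alpha.
\]
\end{proposition}

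\begin{proof}
Let $g:=(q_1,-q_2)$. By Taylor's formula,
\begin{equation}\label{E:Taylor}
g(m+n)-g(m)=\sum_{t=0}^{D-1}m^t\gamma_t(n),\qquad\gamma_t(n):=\frac{g^{(t)}(n)-g^{(t)}(0)}{t!}\in\Z^2.
\end{equation}
Both coordinates of $\gamma_t$ have degree exactly $D-t$. Hence both coordinates of any non-trivial linear combination of $\gamma_0,\ldots,\gamma_{D-1}$ are non-constant polynomials.

\smallskip
\textbf{Step 1: The generators.} We choose positive integers $Q_j,n_j$ recursively. Given $n_1,\ldots,n_{j-1}$, put
\[
Q_j:=2^{j+1}D\,(1+n_1+\cdots+n_{j-1})^D.
\]
By the observation above, we can take each $n_j$ so large that the vectors $v_{j,t}:=\gamma_t(n_j)$ have the following property.

\smallskip
$(*)$ \emph{If the integers $a_{j,t}$ satisfy $|a_{j,t}|<2Q_j$, finitely many are non-zero, and at least one is non-zero, then both coordinates of $\sum_{j,t}a_{j,t}v_{j,t}$ are non-zero.}

\smallskip
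\textbf{Step 2: A Riesz product.} Define $\rho\colon\Z^2\to[0,1]$ by
\[
\rho\Big(\sum_{j,t}a_{j,t}v_{j,t}\Big):=\prod_{j,t}\Big(1-\frac{|a_{j,t}|}{Q_j}\Big)
\]
for finite sums with $|a_{j,t}|<Q_j$, and by $\rho(v):=0$ for all other $v$. By $(*)$, this is well defined.

Let $K_Q(x):=\sum_{|a|<Q}(1-|a|/Q)e^{2\pi iax}\geq0$ be the Fej\'er kernel. Then $\rho$ is the pointwise limit, as $J\to\infty$, of the Fourier coefficients of the non-negative functions
\[
\theta\mapsto\prod_{j\in[J]}\prod_{t=0}^{D-1}K_{Q_j}(v_{j,t}\cdot\theta),\qquad\theta\in\T^2.
\]
So $\rho$ is the Fourier transform of a symmetric probability measure $\sigma$ on $\T^2$. By $(*)$, it vanishes at the non-zero points of the two coordinate axes. Hence both marginals of $\sigma$ are Lebesgue measure.

\smallskip
\textbf{Step 3: The system.} Let $(\xi_v)_{v\in\Z^2}$ be the centered stationary Gaussian field with covariance $\rho$, and let $T_1,T_2$ be the two shifts. Fix $v\in\Z^2$. Since the first marginal of $\sigma$ is Lebesgue measure, the numbers $\rho(v+ne_1)$, $n\in\Z$, are the Fourier coefficients of a bounded function on $\T$. So they tend to $0$ as $|n|\to\infty$. It follows that any two finite blocks of the field become asymptotically independent under powers of $T_1$. Thus $T_1$ is mixing, and in the same way so is $T_2$.

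\smallskip
\textbf{Step 4: The correlations.} Let $\alpha\subset\N$ be finite and non-empty. For $j\in\alpha$, put $m_j:=\sum_{i\in\alpha,\,i<j}n_i$. Telescoping with \eqref{E:Taylor} gives
\[
g(n_\alpha)=\sum_{j\in\alpha}\sum_{t=0}^{D-1}m_j^t\,v_{j,t},
\]
with the convention $0^0=1$. We have $m_j^t/Q_j\leq2^{-j-1}/D$. Hence
\[
\rho(g(n_\alpha))\geq1-\sum_{j\geq1}2^{-j-1}=\frac12.
\]
Take $A:=\{\xi_0>0\}$. The standard Gaussian variables $\xi_{(q_1(n_\alpha),0)}$ and $\xi_{(0,q_2(n_\alpha))}$ have correlation $\rho(g(n_\alpha))$. So the probability that both are positive is
\[
\frac14+\frac{1}{2\pi}\arcsin\rho(g(n_\alpha))\geq\frac13.
\]
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB84} D.~Berend, V.~Bergelson. Jointly ergodic measure-preserving transformations. \emph{Israel J. Math.} \textbf{49} (1984), 307--314.

\bibitem{Be87} V.~Bergelson. Weakly mixing PET. \emph{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 337--349.

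\bibitem{BFM96} V.~Bergelson, H.~Furstenberg, R.~McCutcheon. IP-sets and polynomial recurrence. \emph{Ergodic Theory Dynam. Systems} \textbf{16} (1996), 963--974.

\bibitem{BKL14} V.~Bergelson, S.~Kasjan, M.~Lema\'nczyk. Polynomial actions of unitary operators and idempotent ultrafilters. arXiv:1401.7869.

\bibitem{BMc00} V.~Bergelson, R.~McCutcheon. An ergodic IP polynomial Szemer\'edi theorem. \emph{Mem. Amer. Math. Soc.} \textbf{146} (2000), no.~695.

\bibitem{BMo16} V.~Bergelson, J.~Moreira. Van der Corput's difference theorem: some modern developments. \emph{Indag. Math.} \textbf{27} (2016). arXiv:1510.07332.

\bibitem{DKS22} S.~Donoso, A.~Koutsogiannis, W.~Sun. Seminorms for multiple averages along polynomials and applications to joint ergodicity. \emph{J. Anal. Math.} \textbf{146} (2022). arXiv:1902.10237.

\bibitem{Fr23} N.~Frantzikinakis. Joint ergodicity of sequences. \emph{Adv. Math.} \textbf{417} (2023), 108918.

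\bibitem{FrKu25} N.~Frantzikinakis, B.~Kuca. Joint ergodicity for commuting transformations and applications to polynomial sequences. \emph{Invent. Math.} \textbf{239} (2025). arXiv:2207.12288.

\bibitem{Fu81} H.~Furstenberg. \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory.} Princeton University Press, 1981.

\bibitem{FuKa85} H.~Furstenberg, Y.~Katznelson. An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory. \emph{J. Analyse Math.} \textbf{45} (1985), 117--168.

\bibitem{FW78} H.~Furstenberg, B.~Weiss. The finite multipliers of infinite ergodic transformations. \emph{Lecture Notes in Math.} \textbf{668}, Springer, 1978, 127--132.

\bibitem{HS12} N.~Hindman, D.~Strauss. \emph{Algebra in the Stone--\v{C}ech Compactification.} Second edition, de Gruyter, 2012.

\bibitem{HoSh26} B.~Holikov, O.~Shalom. $\mathrm{IP}_{\mathrm{rat}}$-polynomial recurrence and large intersections. arXiv:2607.09358.

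\bibitem{Ho09} B.~Host. Ergodic seminorms for commuting transformations and applications. \emph{Studia Math.} \textbf{195} (2009), 31--49.

\bibitem{KKS26} A.~Koutsogiannis, B.~Kuca, W.~Sun. Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials. arXiv:2607.29368.

\bibitem{Le78} F.~Ledrappier. Un champ markovien peut \^etre d'entropie nulle et m\'elangeant. \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{287} (1978), A561--A563.

\bibitem{MQ09} R.~McCutcheon, A.~Quas. Generalized polynomials and mild mixing. \emph{Canad. J. Math.} \textbf{61} (2009), 656--673.

\bibitem{Pe19} S.~Peluse. On the polynomial Szemer\'edi theorem in finite fields. \emph{Duke Math. J.} \textbf{168} (2019), 749--774.

\bibitem{PP24} S.~Peluse, S.~Prendiville. Quantitative bounds in the nonlinear Roth theorem. \emph{Invent. Math.} \textbf{238} (2024).

\bibitem{Ze22} R.~Zelada. Mixing and rigidity along asymptotically linearly independent sequences. arXiv:2207.11787.

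\bibitem{ZK14} P.~Zorin-Kranich. A nilpotent IP polynomial multiple recurrence theorem. \emph{J. Anal. Math.} \textbf{123} (2014). arXiv:1206.0287.

\end{thebibliography}

\end{document}
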